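\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsfonts, amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{Tightness of smooth immersions depends on the field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
An immersion of a closed connected manifold $M$ in a Euclidean space is tight with respect to a field $\F$ if its total absolute curvature equals the sum of the Betti numbers of $M$ over $\F$. The theory goes back to Chern, Lashof and Kuiper, and is traditionally developed over $\Z_2$. It has been an open problem whether every $\F$-tight immersion is $\Z_2$-tight. We prove the following for every $n\geq 3$. (a) For each prime $p$, some closed $n$-manifold has a smooth immersion in $\R^{n+1}$ which is tight in characteristic $p$ and in no other characteristic. (b) Some closed $n$-manifold has a smooth immersion in $\R^{n+1}$ whose total absolute curvature equals the Morse number of the manifold, and which is tight over no field at all.

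Result (a) solves the problem in the negative. It contrasts with Wiesendorf's theorem that $\F$-taut submanifolds are $\Z_2$-taut. Result (b) shows that minimal total absolute curvature is strictly weaker than tightness. The bound $n\geq 3$ is best possible in both results. For $n\geq 6$ in (a), and for $n\geq 7$ in (b), we also give examples which are embedded and simply connected.
\end{abstract}

Let $f$ be an immersion of a closed connected manifold $M$ in $\R^N$. Manifolds and immersions are of class $C^\infty$ unless stated otherwise. Recall that the height function $\langle f,u\rangle$ is a Morse function for almost every unit vector $u$. The total absolute curvature $\tau(f)$ of Chern and Lashof [5] is the average, over $u$, of the number of its critical points. The Morse number $\gamma(M)$ is the least number of critical points of a Morse function on $M$. Write $\beta(X;\F)=\sum_i\dim H_i(X;\F)$, and use the same notation for a local system of vector spaces in place of $\F$. The Morse inequalities give
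\begin{equation}
\tau(f)\ \geq\ \gamma(M)\ \geq\ \beta(M;\F).
\end{equation}
One says that $f$ has \emph{minimal total absolute curvature} if $\tau(f)=\gamma(M)$, and that $f$ is \emph{$\F$-tight} if $\tau(f)=\beta(M;\F)$. As Kuiper [8] showed, the latter holds iff $H_*(f^{-1}(h);\F)\to H_*(M;\F)$ is injective for almost every closed half-space $h$. See [2, 3] for surveys.

By a \emph{domain} in $\R^N$ we mean a compact connected $N$-manifold with boundary, together with an immersion in $\R^N$. We say that a domain has \emph{normal count} $c$ if, for almost every unit vector $u$, exactly $c$ points of its boundary have outer unit normal $u$. The critical points of a height function on the boundary are the points with outer normal $\pm u$. So the boundary of such a domain has total absolute curvature $2c$. Homology is integral when no coefficients are shown. A \emph{unitary line system} is a local system of one-dimensional complex vector spaces with holonomy in the unit circle. Its dual is its complex conjugate, so its homology and cohomology have the same dimensions.

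Our immersed examples all come from one family of domains $W_q$ in $\R^3$, where $q\geq 1$. Informally, $W_q$ is a hollow box crossed by $q$ wide pipes and one thin pipe. The thin pipe runs through all the wide ones. It is welded to one wall of each of them, and passes freely through the opposite wall.

Here is the precise definition. Use coordinates $x,y,z$. Let $B$ and $B'$ be smooth convex bodies obtained by slightly rounding the edges of the boxes
$$[0,10q+10]\times[-10,10]^2\quad\text{and}\quad [1,10q+9]\times[-9,9]^2 .$$
For $1\leq j\leq q$, take the two squares in the $(x,z)$-plane with centre $(10j,0)$, with sides parallel to the axes, and with side lengths $8$ and $6$. Round their corners slightly, and let $P_j\supset P_j'$ be the solid cylinders over them in the $y$-direction. Put
$$H=B\setminus\bigcup_j\inte P'_j,\qquad H'=B'\setminus\bigcup_j\inte P_j,\qquad Y=H\setminus\inte H'.$$
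Then $Y$ is a thickened closed orientable surface of genus $q$. The $x$-axis meets $Y$ in $2q+2$ unit intervals, and around each of them $Y$ is a flat plate. We select $q+2$ of these intervals:
$$I_0=[0,1],\qquad I_j=[10j-4,10j-3]\ \ (1\leq j\leq q),\qquad I_{q+1}=[10q+9,10q+10].$$
Travelling in the positive direction, the $x$-axis enters $H'$ after $I_0$, and leaves $H'$ at each of $I_1,\ldots,I_{q+1}$. Let $R=\{(y,z):1\leq y^2+z^2\leq 4\}$, and put
$$C=[0,10q+10]\times R,\qquad Y_0=Y\setminus\bigcup_{j=0}^{q+1}\big(I_j\times\{y^2+z^2<1\}\big).$$
In the disjoint union of $Y_0$ and $C$, identify the two copies of the ring $R_j=I_j\times R$, for $0\leq j\leq q+1$. Make no identification at the other $q$ plates. The result is a 3-manifold with edges, immersed in $\R^3$. Each edge is a smooth convex plane curve, along which the part of the plane outside the curve meets the right cylinder over the curve. Round every edge: in each normal plane of the curve, replace the right angle by a fixed small smooth arc whose tangent turns strictly monotonically. This is Kuiper's way of attaching handles to tight surfaces (cf. [7, 2]). The resulting domain is $W_q$.

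\begin{Lemma}
The domain $W_q$ has normal count $3q+4$.
\end{Lemma}

{\bf Proof:} The boundary of $W_q$ consists of flat pieces, cylindrical pieces, the rounding bands, and the surfaces $\partial B$ and $\partial B'$ with some flat discs removed. The normals of the flat and cylindrical pieces form a set of measure zero. Each of the two convex surfaces contributes one point with outer normal $u$, for almost every $u$.

Consider an edge, and let $e$ be the outer normal of the adjacent flat piece. On the band replacing this edge, the outer normal is $(\cos\theta)e\pm(\sin\theta)\nu$. Here $\nu$ is the normal of the convex curve in its plane, and $\theta$ runs once through $(0,\pi/2)$. So the band contributes one point for almost every $u$ with $\langle u,e\rangle>0$, and none if $\langle u,e\rangle<0$.

The edges come in pairs with opposite vectors $e$. There are $q$ pairs $\partial P_j'\cap\partial B$, and $q$ pairs $\partial P_j\cap\partial B'$. There are $q$ pairs of circles of radius $2$ on the plates at $I_1,\ldots,I_q$. On the two end plates there is one pair of circles of radius $1$ and one pair of radius $2$. Each of these $3q+2$ pairs contributes one point for almost every $u$. The total is $2+(3q+2)$. $\hfill{\Box}$

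\begin{Lemma}
\begin{enumerate}
\item[\rm(a)] $H_1(W_q)\cong\Z^{3q+1}\oplus\Z_q$, and $H_i(W_q)=0$ for $i\geq 2$.
\item[\rm(b)] There is a non-trivial unitary line system $\cL$ on $W_q$ with $\beta(W_q;\cL)=3q+2$.
\end{enumerate}
\end{Lemma}

{\bf Proof:} Rounding does not change the topology, so we use the decomposition $W_q=Y_0\cup C$, in which $Y_0\cap C=\bigsqcup_j R_j$. The space $Y_0$ is homotopy equivalent to a surface $\Sigma$ of genus $q$ with $q+2$ boundary circles. The spaces $C$ and $R_j$ are homotopy equivalent to circles. Hence $\chi(W_q)=\chi(\Sigma)=-3q$, and $W_q$ has no homology above degree two.

Let $\ell_j$ be the generator of $H_1(R_j)$ which runs anticlockwise around the $x$-axis. All the $\ell_j$ map to the same generator $\ell$ of $H_1(C)$. In $H_1(Y_0)$ they map to the boundary circles of $\Sigma$. Orient $\Sigma$ by the normal pointing out of $H'$. This normal points in the negative $x$-direction at $I_0$, and in the positive $x$-direction at $I_1,\ldots,I_{q+1}$. Therefore $H_1(Y_0)$ is the direct sum of $\Z^{2q}$ and the group generated by the $\ell_j$, subject to the single relation
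\begin{equation}
\ell_0=\ell_1+\cdots+\ell_{q+1}.
\end{equation}
The Mayer--Vietoris sequence reads
$$0\to H_2(W_q)\to\bigoplus_jH_1(R_j)\stackrel{\iota}{\to}H_1(Y_0)\oplus H_1(C)\to H_1(W_q)\to\Z^{q+1}\to 0 .$$
The kernel of the first component of $\iota$ is generated by $\ell_1+\cdots+\ell_{q+1}-\ell_0$, and the second component sends this element to $\pm q\ell$. So $\iota$ is injective, with cokernel $\Z^{2q}\oplus\Z_q$. This proves (a).

For (b), let $-\lambda_0,\lambda_1,\ldots,\lambda_{q+1}$ be the $q+2$ distinct complex roots of unity of order dividing $q+2$. Then $\lambda_0=\lambda_1+\cdots+\lambda_{q+1}$. Define $\cL$ by gluing the trivial systems on $Y_0$ and $C$ over $R_j$ by multiplication by $\lambda_j$. Since $\lambda_1\neq\lambda_2$, the system $\cL$ is non-trivial, so $H_0(W_q;\cL)=0$. In the Mayer--Vietoris sequence for $\cL$, the element $\ell_1+\cdots+\ell_{q+1}-\ell_0$ still spans the kernel of the first component. The second component now sends it to $\pm(\lambda_1+\cdots+\lambda_{q+1}-\lambda_0)\ell=0$. Hence $\dim H_2(W_q;\cL)=1$. The Euler characteristic then gives $\dim H_1(W_q;\cL)=3q+1$. $\hfill{\Box}$

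A variant of the usual tube construction turns a domain in $\R^3$ into a closed hypersurface of any higher dimension.

\begin{Lemma}
Let $W$ be a domain in $\R^3$ with normal count $c$, and let $n\geq 3$. There are a closed connected orientable $n$-manifold $M$, an immersion $f:M\to\R^{n+1}$ with $\tau(f)=2c$, and a map $\mathrm{pr}:M\to W$, such that
$$H_i(M;\mathrm{pr}^*\cL)\cong H_i(W;\cL)\oplus H^{n-i}(W;\cL)$$
for every local system $\cL$ on $W$ and every $i$.
\end{Lemma}

{\bf Proof:} Give $W$ the induced flat metric, and let $d$ be the distance to $\partial W$. Choose $\epsilon>0$ so that $\{d\leq 2\epsilon\}$ is a normal collar of $\partial W$. Choose a smooth function $\psi$ on $[0,\infty)$ with $\psi(0)=0$, with $\psi''<0$ on $[0,\epsilon)$, and with $\psi=1$ on $[\epsilon,\infty)$. Then
$$\widehat W=\{(w,v)\in W\times\R^{n-2}:|v|^2\leq\psi(d(w))\}$$
is a domain in $\R^{n+1}$. Let $M$ be its boundary, given by $|v|^2=\psi(d(w))$, and put $\mathrm{pr}(w,v)=w$.

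Take a unit vector $u=(u',u'')\in\R^3\times\R^{n-2}$ with $u'\neq0$ and $u''\neq 0$. It can be the outer normal only at points with $0<d<\epsilon$. At such a point the outer normal is a positive multiple of $(\psi'(d)\nu,2v)$, where $\nu$ is the outer normal of $W$ at the boundary point nearest to $w$. So it equals $u$ iff
$$\nu=\frac{u'}{|u'|},\qquad \frac{v}{|v|}=\frac{u''}{|u''|},\qquad\frac{\psi'(d)}{2\sqrt{\psi(d)}}=\frac{|u'|}{|u''|}.$$
The function $\psi'/(2\sqrt\psi)$ decreases strictly from $\infty$ to $0$ on $(0,\epsilon)$. Hence the last two equations determine $d$ and $v$, and $\widehat W$ has normal count $c$.

The projection $\widehat W\to W$ is a homotopy equivalence. Its restriction $\mathrm{pr}$ has the continuous section $w\mapsto(w,\sqrt{\psi(d(w))}\,v_0)$, where $v_0$ is a fixed unit vector. So the exact sequence of the pair $(\widehat W,M)$ splits, and Poincar\'e--Lefschetz duality gives the stated formula. As $H^n(W)=0$, the case $i=0$ shows that $M$ is connected. $\hfill{\Box}$

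For embedded examples we first build a polyhedron and then smooth it. We need a class of polyhedra whose smoothing creates no extra critical points.

A \emph{max--min expression} on $\R^N$ is a finite rooted binary tree in which each leaf carries an affine function, and each other node is marked $\max$ or $\min$. Different leaves may carry the same function. Each node then carries a piecewise linear function; let $\Phi$ be the one at the root. At a zero $x$ of $\Phi$, a leaf is \emph{active} if the functions at this leaf and at all its ancestors vanish at $x$. The expression is \emph{regular} if $\Phi\to+\infty$ at infinity and if, at every zero of $\Phi$, the active leaves have linearly independent gradients. A \emph{corner} is a zero with $N$ active leaves. Its \emph{cone} consists of the combinations of their gradients with strictly positive coefficients. There are only finitely many corners.

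Counting corners is in the spirit of Banchoff's critical point theory for polyhedra [1]. The next lemma shows that this count survives smoothing. For the smoothing of tight polyhedral surfaces, compare K\"uhnel and Pinkall [6].

\begin{Lemma}
For every regular max--min expression there is a compact smooth $N$-dimensional submanifold $\Omega$ of $\R^N$, homeomorphic to $\{\Phi\leq0\}$, with the following property. For almost every unit vector $u$, the number of points of $\partial\Omega$ with outer normal $u$ equals the number of corners whose cone contains $u$.
\end{Lemma}

{\bf Proof:} We use the standard regularized maximum. For $\delta>0$, take a smooth even function $\rho$ with $\rho(s)=|s|$ for $|s|\geq\delta$, and with $\rho''>0$ on $(-\delta,\delta)$. Replace $\max(a,b)$ and $\min(a,b)$ throughout by $\frac12(a+b+\rho(a-b))$ and $\frac12(a+b-\rho(a-b))$ respectively. Call the resulting smooth function $\Phi_\delta$. The new operations are monotone, and agree with the old ones when $|a-b|\geq\delta$. The functions at all nodes converge uniformly to the original ones as $\delta\to0$.

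Let $x_0$ be a zero of $\Phi$, with active leaves $h_1,\ldots,h_k$. Suppose that a node vanishes at $x_0$ but one of its children does not. Then, near $x_0$ and for small $\delta$, the node carries the same function as its other child. So $x_0$ has a neighbourhood $U(x_0)$ on which, for all small $\delta$,
$$\Phi_\delta=\Psi_\delta(h_1,\ldots,h_k).$$
Here $\Psi_\delta$ is the smoothed expression of a pruned tree, in which each of the $k$ variables occurs exactly once. Its partial derivative $w_i$ with respect to the $i$-th variable is the product of the factors $\frac12(1\pm\rho'(a-b))$ along the path from the root to that leaf. The two factors at a node are non-negative and have sum $1$. Thus $w_i\geq0$ and $\sum w_i=1$.

Cover the zero set of $\Phi$ by finitely many sets $U(x_0)$, among which are pairwise disjoint neighbourhoods of all the corners. They cover $\{|\Phi|\leq\eta\}$ for some $\eta>0$. By regularity, on each $U(x_0)$ there is a constant vector field along which all the active $h_i$ increase at unit speed. The same is then true of $\Phi_\delta$. A partition of unity gives one vector field near $\{|\Phi|\leq\eta\}$ along which $\Phi_\delta$ increases at unit speed for all small $\delta$, and hence so does $\Phi$. Take $\delta$ so small that $|\Phi_\delta-\Phi|<\eta$. Then $0$ is a regular value of $\Phi_\delta$, and the flow shows that $\Omega=\{\Phi_\delta\leq0\}$ is homeomorphic to $\{\Phi\leq0\}$.

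Now let $u$ be a unit vector which is not in the span of fewer than $N$ leaf gradients. At a point of $\partial\Omega\cap U(x_0)$, the outer normal is a positive multiple of $\sum w_i\nabla h_i$. If it equals $u$, then $x_0$ is a corner and $u$ lies in its cone.

Conversely, let $u$ lie in the cone of a corner $x_0$. Requiring the outer normal to be $u$ prescribes all the $w_i$, and they are positive. At each inner node of the pruned tree, the ratio of the two factors is the ratio of the sums of the $w_i$ over the two subtrees. This prescribes $\rho'(a-b)\in(-1,1)$, and hence $a-b\in(-\delta,\delta)$. The value at a node and the difference $a-b$ together determine $a$ and $b$, each within $\delta$ of that value. Starting from the value $0$ at the root, we obtain exactly one solution $(h_1,\ldots,h_N)$, and it satisfies $|h_i|\leq N\delta$. The $h_i$ are affine coordinates on $\R^N$, so this solution is a single point. It lies in $U(x_0)$ once $\delta$ is small, independently of $u$. $\hfill{\Box}$

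The torsion in the embedded examples comes from a product of convex hypersurfaces which links an affine subspace many times.

\begin{Lemma}
For every $k\geq3$ there are convex polygons $D_1,D_2,D_3$ in $\R^2$ with the following property. For $m\geq3$, put
$$V=\partial D_1\times\partial D_2\times\partial\big(D_3\times[-1,1]^{m-3}\big),\qquad\pi(z_1,z_2,z_3,y)=(z_2-z_1,\,z_3-z_1,\,y),$$
where $z_i\in\R^2$ and $y\in\R^{m-3}$. Then, for $1\leq q\leq k$, there is a point $b\in\R^{m+1}\setminus\pi(V)$ such that the map $\pi:V\to\R^{m+1}\setminus\{b\}\simeq S^m$ has degree $\pm q$.
\end{Lemma}

{\bf Proof:} Let $D_1$ be a regular $k$-gon, and let $D_2$ be obtained by rotating it about its centre through $180/k$ degrees. Their boundaries cross transversally at the vertices of the regular $2k$-gon $D_1\cap D_2$, with alternating signs. Choose $D_3$ so that its interior contains the $k$ positive crossings, while the negative crossings lie outside $D_3$. Choose it also so that no side is parallel to another side, or to a line through two crossings.

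Take $b=(0,w,0)$, where $z+w\notin\partial D_3$ for every crossing $z$. Then $b\notin\pi(V)$. The degree in question is the signed number of preimages of $b$ in $\partial D_1\times\partial D_2\times D_3\times[-1,1]^{m-3}$, a manifold bounded by $V$. Up to an overall sign, it is the signed number of crossings $z$ with $z+w\in D_3$. This number is $k$ for $w=0$, and is $0$ for large $w$. Any two of the curves $\partial D_3-z$ have finite intersection. So, as $w$ moves along a generic path, the number changes by one at a time, and it takes every value in between. $\hfill{\Box}$

\begin{Lemma}
Let $n\geq6$. For $1\leq j\leq r$, let $q_j\geq2$ and $3\leq m_j\leq n-3$ be integers. There is an embedded domain $\Omega$ in $\R^{n+1}$, with normal count $15r+1$, whose reduced homology is concentrated in degrees $2,\ldots,n-2$. This homology is the direct sum of a free group of total rank $13r$ and the groups $\Z_{q_j}$, with $\Z_{q_j}$ in degree $m_j$.
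\end{Lemma}

{\bf Proof:} Take the polygons of Lemma 5 for some $k\geq\max(3,q_1,\ldots,q_r)$. Let $Q$ be the simple polytope $D_1\times D_2\times D_3\times[-1,1]^{n-6}$ in $\R^n$.

Fix $j$, and omit it from the notation for now. Write $Q=E_1\times E_2\times E_3\times E_4$, where $E_1=D_1$, $E_2=D_2$, $E_3=D_3\times[-1,1]^{m-3}$, and $E_4$ is a cube or a point. Regard the map $\pi$ of Lemma 5 as a linear map of $\R^n$ onto $\R^{m+1}$ which ignores the last factor. Call a face $\sigma$ of $Q$ \emph{thin} if $\dim\pi(\sigma)\leq m$. The set $V\times E_4$ is a union of thin faces.

Take a point $b$ with degree $\pm q$, as in Lemma 5. After moving $b$ slightly, we may enclose it in the interior of an $(m+1)$-simplex $\Delta$ which misses the images of all thin faces. For any face $\sigma$, the boundary of $\pi(\sigma)$ is covered by images of thin faces. So if $\pi(\sigma)$ meets $\Delta$, then it contains $\Delta$ in its interior. This applies to $\sigma=Q$, since the degree is non-zero. Put $T=\pi^{-1}(\Delta)$. For $i\leq3$, let $E_i'\subset\inte E_i$ be a homothetic copy of $E_i$, and put
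$$A=\prod_{i=1}^3(E_i\setminus\inte E_i')\times E_4,\qquad Z=Q\setminus\inte T.$$
We take each $E_i'$ so close to $E_i$ that $A\cap T=\emptyset$.

The space $A$ is homotopy equivalent to $V\cong S^1\times S^1\times S^{m-2}$, so $\tilde H_*(A)$ is free of rank $7$. The map $\pi$ takes $Z$ onto $\pi(Q)\setminus\inte\Delta\simeq S^m$ with convex fibres. By the Vietoris--Begle theorem it is an isomorphism on homology. Thus $H_m(A)\to H_m(Z)$ is multiplication by $\pm q$. It follows that $H_*(Z,A)$ is the sum of a group $\Z_q$ in degree $m$ and a free group of rank $6$ in degrees $2,\ldots,m$.

Now restore the index $j$. Put $L=4r+1$, and define $X\subset Q\times[0,L]$ by prescribing its section at height $t$. For each $j$, the section is $A_j$ when $4j-3<t<4j-2$ or $4j-1<t<4j$, and it is $Z_j$ when $4j-2\leq t\leq4j-1$. At all other heights it is $Q$. Collapse to a point each of the $r+1$ convex slabs with section $Q$. Up to homotopy, $X$ becomes a wedge of $r$ spaces, the $j$-th being $Z_j$ with two cones over $A_j$ attached. The second cone is attached by a map which is null-homotopic in the first. Hence
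$$\tilde H_i(X)\cong\bigoplus_j\big(H_i(Z_j,A_j)\oplus\tilde H_{i-1}(A_j)\big),$$
and $X$ has the required homology. By Lemma 4, it remains to describe $X$ by a regular expression, and to count corners.

For a convex polyhedron $P=\{g_P\leq0\}$, take $g_P$ to be a maximum of affine functions, one for each facet. Then $-g_P$ is a minimum of affine functions. For each $j$, put $\varphi_j=\max_{i\leq3}(-g_{E_i'})$, so that $A_j=Q\cap\{\varphi_j\leq0\}$. Let $\Phi(x,t)$ be the maximum of $g_Q(x)$, $-t$, $t-L$ and, for each $j$, of the three functions
\begin{gather*}
\min\big(\varphi_j(x),\ t-a,\ a+1-t\big)\qquad(a=4j-3,\ 4j-1),\\
\min\big(-g_{T_j}(x),\ t-4j+\tfrac52,\ 4j-\tfrac12-t\big).
\end{gather*}
Bracket these maxima and minima in any way. As $\varphi_j>0$ on $Q\cap T_j$, we have $X=\{\Phi\leq0\}$. For the same reason, the last two leaves in the display are never active.

At a zero $(x,t)$ of $\Phi$, at most one leaf involving $t$ is active, and only if $t$ is an integer. The other active leaves correspond to the facets of $Q$ through $x$, together with at most one of the following two families, for a single $j$: the facets of the $E_i'$ through the components $x_i$ of $x$, or the facets of $T_j$ through $x$. In the first case the gradients are independent, because the polytopes are simple and $\partial E_i\cap\partial E_i'=\emptyset$. In the second case they are independent, because $\Delta$ is a simplex and the smallest face of $Q$ containing $x$ is not thin. So the expression is regular.

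A corner needs one active leaf involving $t$, and $n$ other active leaves. Note that $\varphi_j<0$ at every vertex of $Q$. The corners are therefore of three kinds. For each kind we fix the height, and count the corners for which a generic vector $u'\in\R^n$ lies in the cone of the $n$ other gradients.

\begin{enumerate}
\item[(i)] $t\in\{0,L\}$, and $x$ is a vertex of $Q$. Exactly one vertex counts, namely the one maximizing $u'$.

\item[(ii)] $t\in\{4j-3,4j-2,4j-1,4j\}$, the point $x_4$ is a vertex of $E_4$, and for $i\leq3$ the point $x_i$ is a vertex of $E_i$ or of $E_i'$, the latter for at least one $i$. In each factor, exactly one vertex of $E_i$ qualifies, as does exactly one vertex of $E_i'$ when $i\leq 3$. So $2^3-1=7$ corners count.

\item[(iii)] $t\in\{4j-2,4j-1\}$, the point $\pi(x)$ is a vertex of $\Delta$, and $x$ lies in an $(m+1)$-face $\sigma$ of $Q$ with $\Delta\subset\pi(\sigma)$. (Here $\pi$, $\Delta$, $b$ and $m$ are those belonging to $j$.) These faces $\sigma$ correspond to the vertices of the simple polytope $Q\cap\pi^{-1}(b)$. Let $\nu_i$ be the outer normals of the facets of $Q$ containing $\sigma$, viewed as linear forms. The equation $u'=\sum a_i\nu_i$ holds on $\ker\pi$, with all $a_i>0$, for exactly one $\sigma$, and it determines the $a_i$. Then $u'-\sum a_i\nu_i$ is the pull-back of a linear form on $\R^{m+1}$. This form is a positive combination of the inner facet normals at exactly one vertex of $\Delta$. So one corner counts.
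\end{enumerate}

The active leaf involving $t$ has an upward gradient at the heights $L$, $4j-3$, $4j-1$, and a downward gradient at the heights $0$, $4j-2$, $4j$. Whatever the sign of its last coordinate, a generic vector of $\R^{n+1}$ thus lies in the cones of exactly $1+r(7+7+1)$ corners. $\hfill{\Box}$

Finally, we need two lower bounds for the Morse number which go beyond (1). The second is due to Pitcher [9].

\begin{Lemma}
Let $M$ be a closed connected orientable manifold of dimension $n\geq3$.
\begin{enumerate}
\item[\rm(a)] If $\cL$ is a non-trivial unitary line system on $M$, then $\gamma(M)\geq\beta(M;\cL)+4$.
\item[\rm(b)] Let $b_i$ be the rank of $H_i(M)$, and let $t_i$ be the least number of generators of its torsion subgroup. Every Morse function on $M$ has at least $b_i+t_i+t_{i-1}$ critical points of index $i$.
\end{enumerate}
\end{Lemma}

{\bf Proof of (a):} Let a Morse function have $c_i$ critical points of index $i$, and put $d_i=\dim H_i(M;\cL)$. Then $d_0=0$, and $d_i=d_{n-i}$ by Poincar\'e duality. The Morse inequalities with coefficients in $\cL$ give $c_i\geq d_i$ and $c_1-c_0\geq d_1$. For the negative of the function they give $c_{n-1}-c_n\geq d_1=d_{n-1}$. Since $c_0\geq1$ and $c_n\geq1$, we get $c_i\geq d_i+1$ for the four distinct indices $i=0,1,n-1,n$. $\hfill{\Box}$

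We can now prove our first main theorem. Results (a) and (b) of the abstract are its cases $q=p$ and $q=1$.

\begin{Theorem}
For all integers $n\geq3$ and $q\geq1$, there are a closed connected orientable $n$-manifold $M$ and an immersion $f:M\to\R^{n+1}$ with
$$\tau(f)=\gamma(M)=6q+8,$$
such that $f$ is $\F$-tight iff the characteristic of $\F$ is a prime dividing $q$. For all other fields, $\beta(M;\F)=6q+4$.
\end{Theorem}

{\bf Proof:} Apply Lemma 3 to $W_q$. By Lemma 1, $\tau(f)=6q+8$. By Lemma 2 (a) and the universal coefficient theorem, $\beta(W_q;\F)$ is $3q+4$ if the characteristic of $\F$ is a prime dividing $q$, and is $3q+2$ otherwise. By Lemma 3, $\beta(M;\F)=2\beta(W_q;\F)$. This proves the statements about fields.

Let $\cL$ be as in Lemma 2 (b). Since $\mathrm{pr}$ has a section, $\mathrm{pr}^*\cL$ is non-trivial. By Lemma 3, $\beta(M;\mathrm{pr}^*\cL)=2\beta(W_q;\cL)=6q+4$. Lemma 7 (a) gives $\gamma(M)\geq6q+8$, and equality follows from (1). $\hfill{\Box}$

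The second main theorem shows that the phenomenon requires neither self-intersections nor a fundamental group.

\begin{Theorem}
\begin{enumerate}
\item[\rm(a)] For $n\geq6$ and $q\geq2$, there is a closed simply connected hypersurface embedded in $\R^{n+1}$ which is $\F$-tight iff the characteristic of $\F$ is a prime dividing $q$.
\item[\rm(b)] For $n\geq7$, there is a closed simply connected hypersurface embedded in $\R^{n+1}$ which has minimal total absolute curvature and is tight over no field.
\end{enumerate}
\end{Theorem}

{\bf Proof:} Let $M=\partial\Omega$, with $\Omega$ as in Lemma 6. Almost every height function on $M$ has $30r+2$ critical points. The Mayer--Vietoris sequence in $S^{n+1}$ and Alexander duality give
$$H_i(M)\cong H_i(\Omega)\oplus H^{n-i}(\Omega).$$
So $M$ is connected, $H_1(M)=0$, and $\beta(M;\Q)=26r+2$. The torsion of $H_*(M)$ consists of two copies of each $\Z_{q_j}$, in degrees $m_j$ and $n-1-m_j$. Hence
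\begin{equation}
\beta(M;\F)=26r+2+4\,\#\{j:q_j=0\text{ in }\F\}.
\end{equation}

For (a), take $r=1$, $m_1=3$ and $q_1=q$. The total absolute curvature is $32$, and the claim about tightness follows from (3).

For (b), take $r=2$, $(m_1,q_1)=(3,2)$ and $(m_2,q_2)=(n-3,3)$. The total absolute curvature is $62$, while (3) gives $\beta(M;\F)\leq58$ for every field. As $n\geq7$, the degrees $3,n-4$ of the $2$-torsion are different from the degrees $n-3,2$ of the $3$-torsion. So $\sum t_i=4$, and Lemma 7 (b) gives $\gamma(M)\geq54+8=62$.

In both cases the bounds of Lemma 7 (b) add up to $30r+2$, so a generic height function attains all of them. It therefore has no critical point of index one, and $M$ is simply connected. $\hfill{\Box}$

Theorem 8 completely determines how tightness of an immersion can depend on the field.

\begin{Corollary}
Consider immersions of closed connected $n$-manifolds in Euclidean spaces.
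\begin{enumerate}
\item[\rm(a)] Every $\F$-tight immersion is $\Z_2$-tight, for every field $\F$, iff $n\leq2$.
\item[\rm(b)] Every immersion with minimal total absolute curvature is tight over some field iff $n\leq2$.
\item[\rm(c)] For $n\geq3$, the possible sets of characteristics in which an immersion is tight are the set of all characteristics and the finite sets of primes.
\end{enumerate}
\end{Corollary}

{\bf Proof:} For the circle and for closed surfaces, $\gamma(M)=\beta(M;\Z_2)$. By (1), $\F$-tightness then implies minimal total absolute curvature, which in turn implies $\Z_2$-tightness. For $n\geq3$, use Theorem 8 with $q=3$ and $q=1$. This proves (a) and (b).

We have $\beta(M;\F)\geq\beta(M;\Q)$, with equality in characteristic zero and in all but finitely many prime characteristics. So if $f$ is tight in characteristic zero, or in infinitely many characteristics, then $\tau(f)=\beta(M;\Q)$. By (1), $f$ is then tight over every field. The round sphere is tight over every field, and Theorem 8 realizes every finite set of primes. $\hfill{\Box}$

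The role of the field was already noticed by Chern and Lashof [5], who showed that tightness over the reals excludes torsion. Cecil and Ryan (see [3, 4]) remark that no map was known to be tight over some field without being $\Z_2$-tight. For the stronger property of tautness, in which distance functions take the place of height functions, Wiesendorf [10, Theorem B] proved that every $\F$-taut submanifold is $\Z_2$-taut. Theorems 8 and 9 show that his theorem has no analogue for tightness. For odd $q$, our manifolds satisfy $\gamma(M)>\beta(M;\Z_2)$. They therefore have no $\Z_2$-tight immersion in any Euclidean space and, by Wiesendorf's theorem, no taut embedding in one.

Minimal total absolute curvature and tightness coincide on manifolds with $\gamma(M)=\beta(M;\F)$ for some field; this is the hypothesis under which Kuiper [8] compares them. We know of no earlier immersion with $\tau(f)=\gamma(M)$ of a manifold violating this hypothesis.

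Theorem 9 does not reach the lowest dimensions, and we do not claim that its bounds on $n$ are sharp. In particular, our constructions leave the following undecided.

\vskip 0.5em
\noindent{\bf Question:} Is every $\F$-tight closed hypersurface \emph{embedded} in $\R^4$ also $\Z_2$-tight?

\vskip 1em
\noindent{\bf Examples:}
\begin{enumerate}
\item[(a)] Take $n=3$ and $q=3$ in Theorem 8. By Lemmas 2 and 3, the 3-manifold $M$ has $H_1(M)\cong\Z^{10}\oplus\Z_3\oplus\Z_3$. It is immersed in $\R^4$ with $\tau=26=\beta(M;\Z_3)$, whereas $\beta(M;\Z_2)=22$.

\item[(b)] Take $n=3$ and $q=1$. Then $H_1(M)\cong\Z^4$, so $\beta(M;\F)=10$ for every field. The immersion in $\R^4$ has $\tau=\gamma(M)=14$. Thus minimal total absolute curvature does not imply tightness even when the homology is torsion free.

\item[(c)] Let $G$ be a non-trivial finite abelian group. Write $G=\Z_{q_1}\oplus\cdots\oplus\Z_{q_r}$ with $1<q_1\mid q_2\mid\cdots\mid q_r$, and let $p$ be a prime dividing $q_1$. Apply Lemma 6 with $n=6$ and all $m_j=3$. By (3) and the argument for Theorem 9, $\partial\Omega$ is a simply connected $\Z_p$-tight hypersurface embedded in $\R^7$. The torsion subgroups of its second and third homology groups are both isomorphic to $G$.
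\end{enumerate}

\end{document}
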